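\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dia}{\hfill$\diamond$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ox}{\bar{x}}
\newcommand{\ov}{\bar{v}}
\newcommand{\pos}{\mathrm{Pos}}
\newcommand{\sq}{\mathrm{Sq}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vr}{vr}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Volumes of cones of multihomogeneous forms]{A short proof of the volume bounds for cones of multihomogeneous forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Erg\"ur's volume bounds for multihomogeneous nonnegative forms, sums of squares, and sums of powers of linear forms, without spherical harmonics or convex duality. One of the six bounds contains an erroneous factor. We give a counterexample to it and prove the corrected bound.
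\end{abstract}

\maketitle

\section{Introduction}

Split the variables $x=(x_1,\ldots,x_n)$ into blocks $\ox_1,\ldots,\ox_m$ of sizes $N=(n_1,\ldots,n_m)$. For $K=(k_1,\ldots,k_m)$, let $P_{N,K}$ be the space of real polynomials that are homogeneous of degree $k_i$ in $\ox_i$ for each $i$. Fix $D=(2d_1,\ldots,2d_m)$ with all $d_i\ge1$, and put $d=d_1+\cdots+d_m$. The space $P_{N,D}$ contains three closed convex cones
\[ L\subseteq\sq\subseteq\pos. \]
Here $\pos$ consists of the nonnegative forms, $\sq$ of the sums of squares of elements of $P_{N,D/2}$, and $L$ of the sums of products $l_1(\ox_1)^{2d_1}\cdots l_m(\ox_m)^{2d_m}$ with the $l_i$ linear.

Hilbert \cite{Hil} determined when $\sq=\pos$ for one block. Choi, Lam and Reznick \cite{CLR} did so for several blocks. Equality is rare. Since membership in $\sq$ can be tested by semidefinite programming, one wants to know how much smaller $\sq$ is in the remaining cases.

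\subsection{Quantitative Comparison of the Cones}

Blekherman \cite{Ble06,Ble04} compared the cones by volume for $m=1$. Bounds for $\pos$ and $\sq$ with several blocks were given by Rojas and Sethuraman \cite{RS}, and with two blocks by Klep, McCullough, \v{S}ivic and Zalar \cite{KMSZ}. Our subject is the main theorem of Erg\"ur \cite{Erg}, which covers all three cones for every $m$. It measures size as follows.

\begin{dfn}\label{mu}
Let $\sigma$ be the uniform probability measure on $S=S^{n_1-1}\times\cdots\times S^{n_m-1}$. Equip each $P_{N,K}$ with the $L_2$ inner product $\langle f,g\rangle=\int_S fg\,d\sigma$. Put $p=\dim P_{N,D}$ and $C=\{f\in P_{N,D}:\int_S f\,d\sigma=1\}$. For a cone $X\subseteq P_{N,D}$, set
\[ \mu(X)=\left(\frac{\vol_{p-1}(X\cap C)}{\vol B}\right)^{1/p}, \]
where $B$ is the $L_2$ unit ball. \dia
\end{dfn}

Our proofs allow $B$ to have dimension $p$ or $p-1$, and Remark \ref{exponent} treats the exponent $1/(p-1)$. We assume that all $n_i\ge2$, so that $p\ge3$. Nothing is lost: deleting a block with one variable leaves $\mu$ unchanged and only strengthens the bounds below.

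\begin{thm}\label{main}
Let $R=\sqrt{\max_i n_i}\,\prod_{i=1}^m\sqrt{2d_i+1}$. Then
\begin{gather}
\frac1{4R}\le\mu(\pos)\le c_0, \label{A}\\
c_1\prod_{i=1}^m c^{-\frac{d_i}2}\Bigl(\frac{n_i}2+2d_i\Bigr)^{-\frac{d_i}2}
\le\mu(\sq)\le
c_2\prod_{i=1}^m\Bigl(\frac{n_i+d_i}{c\,d_i}\Bigr)^{-\frac{d_i}2}, \label{B}\\
c_1\prod_{i=1}^m\Bigl(\frac{n_i}2+2d_i\Bigr)^{-d_i}
\le\mu(L)\le
4R\prod_{i=1}^m\Bigl(\frac{n_i}{2d_i}\Bigr)^{-d_i}, \label{C}
\end{gather}
with $c_0=7/3$, $c_1=1/3$, $c_2=9/4$, and any $c\ge2^7$.
\end{thm}

The statement in \cite{Erg} has $c_0\le5$, $c_2\le4$, $c=2^{10}e$ and an unspecified $c_1$. It also has a factor $\pi^{-2d}$ on the left of \eqref{B} and on both sides of \eqref{C}. So Theorem \ref{main} implies five of its six inequalities as printed. We do not prove the sixth as printed, because it is false.

\begin{prop}\label{false}
If the right side of \eqref{C} is multiplied by $\pi^{-2d}$, the inequality fails for $N=D=(2,\ldots,2)$ and every $m\ge3$. No absolute constant in place of $4$ repairs it.
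\end{prop}

The factor comes from Section 2.2 of \cite{Erg}, where the formula for the integral of $x_i^{2d}$ over the sphere omits $\pi^{(n-1)/2}$ and is then used in two different dimensions. Theorem \ref{main} removes the resulting factor from all three places, which makes the two lower bounds stronger.

The proof in \cite{Erg} extends Blekherman's method. It decomposes $P_{N,D}$ into harmonic subspaces and diagonalizes an integral operator by the Funk--Hecke and Rodrigues formulas. It then applies the inequalities of Lutwak--Yang--Zhang, Bourgain--Milman, Santal\'o, Duoandikoetxea, Barvinok and Urysohn. The treatments in \cite{Ble04,RS,KMSZ} likewise rest on harmonic analysis and duality. From this list we keep only Urysohn's inequality, which we quote, and Barvinok's, which we reprove in a few lines. Three observations replace the rest.
\begin{enumerate}
\item Some $p$ points of $S$ have a large interpolation determinant. They give a simplicial cone containing $\pos$ and a simplicial cone contained in $L$.
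\item A Gaussian form for the Bombieri inner product can be given a Gram matrix with independent entries. Adding a multiple of the identity to this matrix produces a sum of squares, and this bounds $\mu(\sq)$ from below.
\item To compare Bombieri volume with $L_2$ volume, it is enough to know the trace of one inner product relative to the other and a lower bound for the eigenvalues. The same lower bound replaces the reverse H\"older inequality.
\end{enumerate}

The individual tools are known. Lemmas \ref{gauss} and \ref{max}, the lower bound for $\pos$, and the outline of the upper bound for $\sq$ follow Barvinok \cite{Bar} and Blekherman \cite{Ble06}. The determinant average in Lemma \ref{basis} is Andr\'eief's identity; see \cite{Piv,FNZ} for its use in convex geometry and its relation to the Dvoretzky--Rogers lemma. Bounding a random form by an eigenvalue of a Gram matrix is standard in computer science \cite{HSS}. Lemma \ref{gram} is a version of the computation in \cite{Ble04} showing that $\sq$ contains its dual. Symmetrizing the base of a cone and applying Urysohn's inequality in a better Euclidean structure is the method used by Aubrun and Szarek \cite{AS} for separable states. For $m\le2$, the papers \cite{Ble04,KMSZ} contain some estimates sharper than those of \cite{Erg}, and we do not reprove these.

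Section 2 collects the general tools and Section 3 compares the two inner products. Sections 4, 5 and 6 prove \eqref{A}, \eqref{B} and \eqref{C}.

\section{Background Material}

\subsection{Convex Geometry}

Let $\omega_p=\pi^{p/2}/\Gamma(\frac p2+1)$ be the volume of the unit ball of $\R^p$. We have
\begin{equation}\label{ball}
\frac2p\le\frac{\omega_p}{\omega_{p-1}}\le2,\qquad \pi^p\le p!\,\omega_p^2\le(2\pi)^p.
\end{equation}
The first pair holds because the ball lies between a double cone and a cylinder. For the second, $p!/\Gamma(\frac p2+1)^2$ equals $1$ at $p=0$ and $4/\pi$ at $p=1$, and the step from $p$ to $p+2$ multiplies it by $4\frac{p+1}{p+2}\in[1,4]$.

The \emph{volume radius} of a compact set $Y$ in a $p$-dimensional Euclidean space is $\vr(Y)=(\vol Y/\omega_p)^{1/p}$. Let $\theta$ be uniformly distributed on the unit sphere of that space. Urysohn's inequality \cite[Chapter 1]{Pis} states that every compact convex $Y$ satisfies
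\[ \vr(Y)\le\E\max_{y\in Y}\langle\theta,y\rangle. \]

\begin{lem}\label{gauss}
Let $G$ be a standard Gaussian vector in a $p$-dimensional Euclidean space. For every norm $\nu$ and every nonempty compact set $Y$,
\[
\vr\{\nu\le1\}^2\ge\frac p{\E\,\nu(G)^2},\qquad
\vr\bigl(\conv(Y\cup-Y)\bigr)^2\le\frac1p\,\E\max_{y\in Y}\langle G,y\rangle^2.
\]
\end{lem}

\begin{proof}
Polar coordinates and Jensen's inequality give $\vr\{\nu\le1\}^p=\E\,\nu(\theta)^{-p}\ge(\E\,\nu(\theta)^2)^{-p/2}$. Urysohn's inequality and Cauchy--Schwarz give $\vr(\conv(Y\cup-Y))^2\le\E\max_{y\in Y}\langle\theta,y\rangle^2$. Now write $G=\abs G\,\theta$ with independent factors, and use $\E\abs G^2=p$.
\end{proof}

Let $r=\prod_i\abs{\ox_i}^{2d_i}$, the element of $P_{N,D}$ equal to $1$ on $S$. When $X$ is one of our three cones, put
\[ \widehat X=\Bigl\{f\in X:\int_Sf\,d\sigma\le1\Bigr\},\qquad \widetilde X=\widehat X\cup-\widehat X. \]

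\begin{lem}\label{pyramid}
We have $\vr\{f:r\pm f\in X\}\le\vr(\widetilde X)\le\mu(X)\le\frac32\vr(\widetilde X)$.
\end{lem}

\begin{proof}
The set $\{f:r\pm f\in X\}$ is symmetric, and adding $r$ moves the half of it where $\int_S f\,d\sigma\le0$ into $\widehat X$. This proves the first inequality. Since $\int_S f\,d\sigma=\langle f,r\rangle$ and $\norm r_2=1$, the set $\widehat X$ is a pyramid of height $1$ over $X\cap C$. Hence $\mu(X)^p/\vr(\widetilde X)^p=p\,\omega_p/(2\vol B)$. By \eqref{ball} this lies in $[1,p]$ for either choice of $B$, and $p\le(3/2)^p$.
\end{proof}

\subsection{Orthonormal Bases and Random Forms}

The group $O(N)=\prod_iO(n_i)$ acts transitively on $S$, and by $L_2$ isometries on each $P_{N,K}$. Write $\norm f_\infty=\max_S\abs f$.

\begin{lem}\label{basis}
Let $y_1,\ldots,y_s$ be an $L_2$-orthonormal basis of $P_{N,K}$.
\begin{enumerate}
\item For every $v\in S$ we have $\sum_jy_j(v)^2=s$. Hence $\norm f_\infty^2\le s\norm f_2^2$ for all $f\in P_{N,K}$.
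\item There are $v_1,\ldots,v_s\in S$ with $\abs{\det(y_j(v_k))}\ge\sqrt{s!}$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\sum_jy_j^2$ does not depend on the orthonormal basis. So it is $O(N)$-invariant, and constant on $S$. Its integral is $s$. The bound on $\norm f_\infty$ follows by Cauchy--Schwarz.

As functions of $(v_1,\ldots,v_s)\in S^s$, the $s!$ terms in the expansion of the determinant are orthonormal. So the squared determinant has mean $s!$.
\end{proof}

\begin{lem}\label{max}
Let $F$ be a centered Gaussian random element of $P_{N,D}$ with $\E F(v)^2\le1$ for all $v\in S$. Then
\[ \E\norm F_\infty^2\le\kappa^2,\qquad\text{where }\kappa=\sqrt{e\,n\,(2d+1)}. \]
In particular, for quadratic forms on $\R^q$ the bound is $3eq\le9q$.
\end{lem}

\begin{proof}
The form $F^n$ lies in $P_{N,nD}$, whose dimension $s$ is at most $\binom{2dn+n}n\le(e(2d+1))^n$. By Lemma \ref{basis}(1),
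\[ \E\norm F_\infty^{2n}\le s\int_S\E F(v)^{2n}\,d\sigma(v)\le s\cdot1\cdot3\cdots(2n-1)\le s\,n^n\le\kappa^{2n}. \]
Jensen's inequality finishes the proof.
\end{proof}

The constant $\kappa$ is controlled by $R$. Indeed, $n\le m\max_in_i$, and $(2d+1)/\prod_i(2d_i+1)$ is nonincreasing in each $d_i$. Thus $\kappa^2/R^2\le e\,m(2m+1)/3^m\le10e/9$, and
\begin{equation}\label{kappa}
\kappa\le1.74\,R.
\end{equation}

\section{Two Inner Products on Multihomogeneous Forms}

\begin{dfn}
The \emph{Bombieri inner product} of $f=\sum f_\alpha x^\alpha$ and $g=\sum g_\alpha x^\alpha$ in $P_{N,K}$ is
\[ [f,g]=\frac1{k_1!\cdots k_m!}\sum_\alpha\alpha!\,f_\alpha g_\alpha,\qquad \alpha!=\alpha_1!\cdots\alpha_n!. \]
We write $\norm\cdot_b$ and $\vr_b$ for its norm and volume radius. Without the subscript, $\vol$ and $\vr$ refer to $L_2$. \dia
\end{dfn}

The multinomial theorem gives the reproducing property
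\begin{equation}\label{repro}
\Bigl[f,\ \prod_i(\ov_i\cdot\ox_i)^{k_i}\Bigr]=f(v)\qquad(f\in P_{N,K},\ v\in\R^n).
\end{equation}
When $K=D$ we denote the product by $\delta_v(x)$.

Let $Z$ be a standard Gaussian vector in $\R^n$. Polar coordinates in each block give
\begin{equation}\label{polar}
\E\,h(Z)=\Bigl(\prod_{i=1}^m\prod_{j=1}^{k_i}(n_i+2j-2)\Bigr)\int_Sh\,d\sigma\qquad(h\in P_{N,2K}).
\end{equation}
We will compare such products with
\begin{equation}\label{dim}
\dim P_{N,K}=\prod_{i=1}^m\prod_{j=1}^{k_i}\frac{n_i+j-1}j.
\end{equation}

\begin{lem}\label{norms}
Every $f\in P_{N,K}$ satisfies $\norm f_b^2\le\beta_K\norm f_2^2$, where
\[ \beta_K=\prod_{i=1}^m\prod_{j=1}^{k_i}\frac{n_i+2j-2}j\le2^{k_1+\cdots+k_m}\dim P_{N,K}. \]
\end{lem}

\begin{proof}
The Hermite polynomials $H_\alpha(x)=x^\alpha+(\text{terms of lower degree})$ are orthogonal for the law of $Z$, with $\E H_\alpha(Z)^2=\alpha!$. Since $f$ is homogeneous, the top-degree part of its Hermite expansion is $\sum f_\alpha H_\alpha$. Hence $\sum\alpha!f_\alpha^2\le\E f(Z)^2$. Apply \eqref{polar} with $h=f^2$. The bound on $\beta_K$ follows from \eqref{dim}, factor by factor.
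\end{proof}

From now on, fix a basis $y_1,\ldots,y_p$ of $P_{N,D}$ that is $L_2$-orthonormal and Bombieri-orthogonal, and fix points $v_1,\ldots,v_p\in S$ as in Lemma \ref{basis}(2). Put $\lambda_j=\norm{y_j}_b^{-2}$. By \eqref{repro} and Lemma \ref{norms},
\begin{equation}\label{diag}
\delta_v=\sum_j\lambda_jy_j(v)\,y_j,\qquad\lambda_j\ge\frac1{\beta_D}\ge\frac1{4^dp}.
\end{equation}

\begin{lem}\label{volumes}
Every compact $Y\subseteq P_{N,D}$ satisfies
\[ 2^{-d}\,\frac{\vr_b(Y)}{\sqrt p}\le\vr(Y)\le\frac{\vr_b(Y)}{\sqrt p}. \]
\end{lem}

\begin{proof}
The Bombieri unit ball has $L_2$ semiaxes $\sqrt{\lambda_j}$, so $\vr(Y)=(\prod_j\lambda_j)^{1/(2p)}\vr_b(Y)$. The lower bound now follows from \eqref{diag}. Integrating $1=\delta_v(v)=\sum_j\lambda_jy_j(v)^2$ over $S$ gives $\sum_j\lambda_j=1$. So the geometric mean of the $\lambda_j$ is at most $1/p$, which is the upper bound.
\end{proof}

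\section{The Cone of Nonnegative Polynomials}

The two lemmas of this section, together with \eqref{kappa}, prove \eqref{A}.

\begin{lem}\label{posup}
$\mu(\pos)\le7/3$.
\end{lem}

\begin{proof}
Let $\ell(f)=\frac1p\sum_kf(v_k)$, and let $U$ be a Haar-random element of $O(N)$. Then $\langle f,r\rangle=\E\,\ell(f\circ U)$, so $e^{-\langle f,r\rangle}\le\E\,e^{-\ell(f\circ U)}$ by convexity. The map $f\mapsto f\circ U$ preserves both $\pos$ and volume. Hence
\[
p!\,\vol\widehat{\pos}=\int_0^\infty e^{-t}\vol\bigl(t\,\widehat{\pos}\bigr)\,dt
=\int_{\pos}e^{-\langle f,r\rangle}\,df\le\int_{\pos}e^{-\ell(f)}\,df.
\]
The linear map $f\mapsto(f(v_1),\ldots,f(v_p))$ has Jacobian at least $\sqrt{p!}$ and sends $\pos$ into $[0,\infty)^p$. So the last integral is at most
\[ \frac1{\sqrt{p!}}\Bigl(\int_0^\infty e^{-t/p}\,dt\Bigr)^p=\frac{p^p}{\sqrt{p!}}. \]
Two terms of the series for $e^p$ equal $p^p/p!$, so $\vol\widetilde{\pos}=2\vol\widehat{\pos}\le e^p/\sqrt{p!}$. By \eqref{ball} and Lemma \ref{pyramid}, $\mu(\pos)\le\frac32\cdot\frac e{\sqrt\pi}<\frac73$.
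\end{proof}

\begin{lem}\label{poslow}
$\mu(\pos)\ge1/\kappa$.
\end{lem}

\begin{proof}
The condition $r\pm f\in\pos$ says that $\norm f_\infty\le1$. A standard Gaussian form $G$ for the $L_2$ inner product has $\E G(v)^2=p$ on $S$, by Lemma \ref{basis}(1). So $\E\norm G_\infty^2\le\kappa^2p$ by Lemma \ref{max}. Apply Lemmas \ref{gauss} and \ref{pyramid}.
\end{proof}

\section{The Cone of Sums of Squares}

Let $q=\dim P_{N,D/2}$. We will show that
\begin{equation}\label{sq}
\frac13\cdot\frac{2^{-d}}{\sqrt q}\le\mu(\sq)\le\frac94\cdot\frac{8^d}{\sqrt q}.
\end{equation}
This implies \eqref{B}, since in the product \eqref{dim} for $q$ each of the $d_i$ factors from block $i$ lies between $\frac{n_i+d_i}{2d_i}$ and $n_i$.

Let $a=(a_1,\ldots,a_q)^T$ be a Bombieri-orthonormal basis of $P_{N,D/2}$. Define
\[ \Phi:\R^{q\times q}\to P_{N,D},\qquad\Phi(W)(x)=a(x)^TW\,a(x), \]
and let $\Phi^*$ be its adjoint for the Frobenius and Bombieri inner products.

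\begin{lem}\label{gram}
We have $\Phi(I)=r$, and $\Phi\Phi^*$ is the identity. Thus $\Phi$ is onto, does not increase norms, and sends a matrix of independent standard Gaussians to a standard Gaussian form for the Bombieri inner product.
\end{lem}

\begin{proof}
By \eqref{repro}, $a(v)^Ta(x)=\prod_i(\ov_i\cdot\ox_i)^{d_i}$. Taking $v=x$ gives $\Phi(I)=r$. Next, $[\Phi(W),\delta_v]=a(v)^TWa(v)$, so $\Phi^*\delta_v=a(v)a(v)^T$. Therefore
\[ (\Phi\Phi^*\delta_v)(x)=\bigl(a(v)^Ta(x)\bigr)^2=\delta_v(x). \]
The $\delta_v$ span $P_{N,D}$, because a form Bombieri-orthogonal to all of them vanishes identically.
\end{proof}

\begin{lem}
The upper bound in \eqref{sq} holds.
\end{lem}

\begin{proof}
Let $Y=\{g^2:g\in P_{N,D/2},\ \norm g_b=1\}=\{\Phi(uu^T):u\in S^{q-1}\}$. Every element of $\sq\cap C$ is a convex combination of squares $g^2$ with $\norm g_2=1$. Such a $g$ has $\norm g_b^2\le2^dq$ by Lemma \ref{norms}. Hence
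\[ \widetilde{\sq}\subseteq2^dq\,\conv(Y\cup-Y). \]
Let $G$ be a standard Gaussian form for the Bombieri inner product. Then $u\mapsto[G,\Phi(uu^T)]$ is a centered Gaussian quadratic form on $\R^q$. Its variance at a unit vector is $\norm{\Phi(uu^T)}_b^2\le1$. By Lemmas \ref{max} and \ref{gauss}, $\vr_b(\conv(Y\cup-Y))\le3\sqrt{q/p}$. Lemmas \ref{volumes} and \ref{pyramid} then give
\[ \mu(\sq)\le\frac92\cdot\frac{2^d}{\sqrt q}\cdot\frac{q^2}p. \]
Finally, by \eqref{dim},
\[ \frac{q^2}p=\prod_{i=1}^m\binom{2d_i}{d_i}\prod_{j=1}^{d_i}\frac{n_i+j-1}{n_i+d_i+j-1}\le\frac{4^d}2.\qedhere \]
\end{proof}

\begin{lem}
The lower bound in \eqref{sq} holds.
\end{lem}

\begin{proof}
Put $\nu(f)=\inf\{t\ge0:tr\pm f\in\sq\}$. Given a matrix $W$, let $t=\max_{\abs u=1}\abs{u^TWu}$. The two quadratic forms $u^T(tI\pm W)u$ are nonnegative, so they are sums of squares of linear forms in $u$. Substituting $u=a(x)$ shows that $tr\pm\Phi(W)\in\sq$. That is,
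\[ \nu(\Phi(W))\le\max_{\abs u=1}\abs{u^TWu}. \]
In particular $\nu$ is finite. It is a norm, with unit ball $\{f:r\pm f\in\sq\}$.

Now let $W$ have independent standard Gaussian entries. For $\abs u=1$ the variance of $u^TWu$ is $1$, so $\E\,\nu(\Phi(W))^2\le9q$ by Lemma \ref{max}. Lemmas \ref{gram} and \ref{gauss} give $\vr_b\{\nu\le1\}\ge\frac13\sqrt{p/q}$. Apply Lemmas \ref{volumes} and \ref{pyramid}.
\end{proof}

\section{The Cone of Powers of Linear Forms}

The cone $L$ is generated by the forms $\delta_v$ with $v\in S$. Since $\E\,\delta_v(Z)=\prod_i1\cdot3\cdots(2d_i-1)$, formula \eqref{polar} shows that they all have the same integral
\[ A=\int_S\delta_v\,d\sigma=\prod_{i=1}^m\prod_{j=1}^{d_i}\frac{2j-1}{n_i+2j-2}. \]
So $\widehat L$ is the convex hull of $0$ and the forms $\delta_v/A$. Cancelling factors gives
\begin{equation}\label{products}
A\beta_D=\prod_{i=1}^m\prod_{j=1}^{d_i}\frac{n_i+2d_i+2j-2}{2j},\qquad
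Ap=\prod_{i=1}^m\prod_{j=1}^{d_i}\frac{n_i+2j-1}{2j}.
\end{equation}

\begin{thm}\label{powers}
We have
\[ \frac1{3A\beta_D}\le\mu(L)\le\frac{3\kappa}{2Ap}. \]
\end{thm}

\begin{proof}
The set $\widehat L$ contains the simplex with vertices $0,\delta_{v_1}/A,\ldots,\delta_{v_p}/A$. By \eqref{diag}, its volume is
\[ \frac{\lambda_1\cdots\lambda_p}{A^p\,p!}\,\abs{\det(y_j(v_k))}\ge\frac1{(A\beta_D)^p\sqrt{p!}}. \]
The lower bound follows from \eqref{ball}, Lemma \ref{pyramid} and $\sqrt{2\pi}<3$.

Let $G$ be a standard Gaussian form for the Bombieri inner product. For $v\in S$, the variable $[G,\delta_v]=G(v)$ has variance $\norm{\delta_v}_b^2=\delta_v(v)=1$. Since $\widetilde L\subseteq A^{-1}\conv\{\pm\delta_v:v\in S\}$, Lemmas \ref{max} and \ref{gauss} give $\vr_b(\widetilde L)\le\kappa/(A\sqrt p)$. The upper bound follows from Lemmas \ref{volumes} and \ref{pyramid}.
\end{proof}

In \eqref{products}, each factor of $A\beta_D$ is at most $\frac{n_i}2+2d_i$, and each factor of $Ap$ is at least $\frac{n_i}{2d_i}$. With \eqref{kappa}, this gives \eqref{C} and completes the proof of Theorem \ref{main}.

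\begin{proof}[Proof of Proposition \ref{false}]
Here $n_i=2$, $d_i=1$ and $d=m$. By \eqref{products}, $A\beta_D=2^m$, so Theorem \ref{powers} gives $\mu(L)\ge2^{-m}/3$. The proposed upper bound is $4\sqrt2\,(\sqrt3/\pi^2)^m$. At $m=3$ the first number is $1/24$ and the second is less than $1/32$. Each further block multiplies the ratio of the first to the second by $\pi^2/(2\sqrt3)>2$.
\end{proof}

\begin{rem}\label{exponent}
Definition \ref{mu} is the one stated in \cite{Erg}, but several proofs there use the exponent $1/(p-1)$. This multiplies $\mu(X)$ by $\tau(X)=\mu(X)^{1/(p-1)}$, which is bounded above and below. Lemma \ref{posup} gives $\tau\le\sqrt{7/3}<1.53$ for all three cones. By \eqref{dim}, $p\ge n$ and $p\ge2d+1$. So Lemma \ref{poslow} gives $\mu(\pos)\ge1/(\sqrt e\,p)$, whence $\tau(\pos)\ge4/9$. Since $A\le1$, Theorem \ref{powers} gives $\mu(L)\ge4^{-d}/(3p)$, whence $\tau(\sq)\ge\tau(L)\ge1/6$.

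Now $\frac94\cdot1.74<4$ and $\frac32\cdot1.74\cdot1.53<4$. Hence Theorem \ref{main} also holds for this exponent, with $c_0=c_2=4$ and $c_1=1/18$. So does Proposition \ref{false}: there $p=3^m\ge27$, and $\tau(L)\ge(2^{-m}/3)^{1/(3^m-1)}\ge24^{-1/26}>3/4$.
\end{rem}

\end{document}
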